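# Optimal solution of NLO $Q^2$ evolution equations for spin-dependent structure functions by a single sweep in $x$

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The polarized NLO evolution equations are solved by one sweep in $x$, without steps in $Q^2$. Evolved distributions are written as fixed linear combinations of $m$ truncated moments of the initial ones. We prove that an error $\epsilon$ is attained, for every input and in the whole region $0<x<1$, with $m\simeq(1/a_q+1/a_g)\ln^2(1/\epsilon)/(2\pi^2)$. Here $a_q$ and $a_g$ are integrated cusp anomalous dimensions, subject to conditions that hold at all accessible scales apart from isolated values. We also prove that no method which sweeps through $x$ can use asymptotically fewer variables. The cost on an arbitrary grid is linear, rather than quadratic, in the number of points. The results extend to NNLO, and the method applies directly to the structure function $g_1$.

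---

Quark and gluon polarizations in the nucleon are extracted from data on $g_1(x,Q^2)$ taken at many different scales. In such an analysis, trial distributions are evolved in $Q^2$ again and again by solving the DGLAP equations numerically. It is therefore important to know how much work a given accuracy requires, and to have an error bound which holds for every trial distribution.

For the column $f=(\Delta q_s,\Delta g)^T$ and a fixed number of flavors, the equations are

$$
\frac{\partial}{\partial t}f(x,t)=\int_x^1\frac{dz}{z}\,\Delta P(z,t)\,f\Big(\frac xz,t\Big),
\tag{1a}
$$

$$
\Delta P(x,t)=\frac{A(t)}{(1-x)_+}+B(t)\,\delta(1-x)+\Delta P^{\rm reg}(x,t),
\tag{1b}
$$

where $t=-(2/\beta_0)\ln[\alpha_s(Q^2)/\alpha_s(Q_0^2)]$. The matrices $A$ and $B$ are diagonal. In the NLO $\overline{MS}$ equations [1,2], the cusp anomalous dimensions are

$$
A_i=2C_i\Big(1+\chi\frac{\alpha_s}{2\pi}\Big),\qquad
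\chi=C_A\Big(\frac{67}{18}-\frac{\pi^2}{6}\Big)-\frac{5N_f}{9}-\frac{\beta_1}{2\beta_0},
$$

with $C_q=C_F$ and $C_g=C_A$. Nonsinglet distributions obey scalar equations of the same form with $A=A_q$.

We use the variable $y=\ln(1/x)$. A hat denotes the Laplace transform in $y$, which is the Mellin moment. Binet's integral for the digamma function gives

$$
\Delta\hat P(N,t)=-A\ln N+b+\hat p(N,t),\qquad
p(y,t)=\Delta P^{\rm reg}(e^{-y},t)+A\Big(\frac1{1-e^{-y}}-\frac1y\Big),
\tag{2}
$$

where $b=B-\gamma_EA$. Let $D$ be the union of the regions $|\arg y|<\pi/4$ and $\{|y|<2,\ |\arg y|<2\pi\}$ on the Riemann surface of $\ln y$. We need only the following property.

**(P)** $A$, $b$ and $p$ are continuous in $t$, and $0<A_q\le A_g$. The function $p$ is real for $y>0$ and analytic on $D$. For any $0<\eta<1$ and $c>0$, it satisfies $|p|\le C|y|^{-\eta}e^{c|y|}$ on $D$.

The NLO [2] and NNLO [3] splitting functions have this property at perturbative couplings. They consist of harmonic polylogarithms with rational coefficients whose poles lie at $x=0,\pm1$. Hence $p$ is analytic for ${\rm Re}\,y>0$. For $|y|<\pi$ it is a polynomial in $\ln y$ with coefficients meromorphic in $y$, and near $x=0$ it is a polynomial in $\ln x$ with coefficients meromorphic in $x$. These coefficients have no poles, because $\Delta P^{\rm reg}$ grows only logarithmically at both ends.

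Hirai, Kumano, and Miyama [1] solved Eq. (1a) by a brute-force method with $O(N_x^2N_t)$ operations. By varying the step numbers, they found that $N_x=1000$ and $N_t=200$ are adequate for $10^{-4}<x<0.8$. Later $x$-space programs use high-order interpolation [4,5], Chebyshev grids [6], or analytic expansions [7]. Storing the evolution operator [4,8] removes the $Q^2$ steps, but multiplication by the stored matrix still costs $O(N_x^2)$. Mellin inversion [9] is linear in $N_x$, but it requires the complex moments of the input. As far as we know, these methods have been validated by numerical comparisons, and no lower bound on the necessary number of variables has been given.

Our method has linear cost and needs only the input in $x$ space. Fix the final value $t=T>0$, any weight $\kappa>0$, and an integer $r\ge0$, and put

$$
F(y)=x^\kappa f(x,T),\qquad \Phi(y)=x^\kappa\,\partial_y^{\,r}f(x,0),\qquad a_i=r+\int_0^TA_i\,dt .
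$$

The choice $r=0$ allows arbitrary rough inputs. For $r>0$, the initial distribution is assumed to be the $r$-fold integral of its $r$th derivative, starting from $x=1$. Let $E(N)$ be the evolution matrix of the moments, and define $K$ by $\hat K=N^{-r}E$. The exact solution is then the convolution $F=G*\Phi$ with $G=e^{-\kappa y}K$. We approximate it by

$$
\frac{dM_k}{dy}=-\lambda_kM_k+V_k\Phi(y),\qquad M_k(0)=0,
\tag{3a}
$$

$$
\tilde F(y)={\rm Re}\sum_kU_kM_k(y),
\tag{3b}
$$

with constant rows $V_k$, constant columns $U_k$, and ${\rm Re}\,\lambda_k>0$. The variable $M_k=\int_x^1(dz/z)(x/z)^{\lambda_k}V_k\Phi$ is a rescaled truncated moment (cf. Ref. [10]). Let $m$ be the number of real variables, a complex one being counted twice.

The kernel of Eqs. (3) is $\tilde G={\rm Re}\sum_kU_kV_ke^{-\lambda_ky}$. All norms refer to $0<y<\infty$. By Young's inequality, $\|G-\tilde G\|_1\le\epsilon$ implies

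$$
\|F-\tilde F\|_\infty\le\epsilon\|\Phi\|_\infty,\qquad \|F-\tilde F\|_2\le\epsilon\|\Phi\|_2
\tag{4}
$$

for every input.

For the lower bound we allow much more general methods. Fix a point $y_*>0$. We say that a method *passes $m$ numbers across $y_*$* if its output for $y>y_*$ is determined by $\Phi$ on $y>y_*$ together with $m$ real numbers that depend continuously on $\Phi\in L^2(0,y_*)$. Neither linearity nor any particular grid is assumed.

**Theorem.** *Assume (P), and let $\epsilon\to0$. Write $\ell=\ln(1/\epsilon)$ and*

$$
m_*=\frac{1}{2\pi^2}\Big(\frac1{a_q}+\frac1{a_g}\Big)\ell^2 .
\tag{5}
$$

*(a) There is a system (3) with $\|G-\tilde G\|_1\le\epsilon$ and $m\le\ell^2/(\pi^2a_q)+O(\ell\ln\ell)$.*

*(b) If $a_g-a_q<2$ and neither $a_q$ nor $a_g$ is an integer, this improves to $m\le m_*+O(\ell\ln\ell)$.*

*(c) Under the conditions of (b), suppose that a method passes $m$ numbers across $y_*$, and that its $L^2$ error on a fixed interval around $y_*$ is at most $\epsilon\|\Phi\|_2$ for all inputs. Then $m\ge m_*-O(\ell\ln\ell)$.*

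*For a nonsinglet distribution, (b) and (c) hold with the term $1/a_g$ omitted. The upper bound then needs no condition, and the lower bound needs only $a_q\notin\mathbb Z$.*

Sums of exponentials are a standard tool for Volterra convolutions [11]. For pure power kernels, the root-exponential law behind Eq. (5) goes back to Widom's work on Hankel matrices [12]. The nodes used below are the tapered nodes of rational approximation theory [13], and the topological step in (c) is that of Ref. [14]. Our contribution is to establish the required analytic structure of the QCD kernel, and to obtain matching bounds for the coupled, noncommuting quark-gluon system.

We begin the proof with the exact kernel. Constants may depend on the fixed parameters, but not on $\epsilon$. The nonsinglet case is the scalar version of each step.

**Lemma 1.** *$K$ is real for $y>0$ and analytic on $D$. For every $c>0$,*

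$$
|K(y)|\le C|y|^{a_q-1}e^{c|y|}.
\tag{6a}
$$

*If $a_g-a_q<2$, there is a $\delta>0$ such that, for $|y|<2$ in $D$,*

$$
K_{ij}(y)=\delta_{ij}\,e^{\int_0^Tb_i\,dt}\,\frac{y^{a_i-1}}{\Gamma(a_i)}+O\big(|y|^{(a_i+a_j)/2-1+\delta}\big).
\tag{6b}
$$

*Proof.* Expand $E_{ij}$ in its time-ordered series in $\hat p$. A term of order $n$ is labeled by times $0<t_1<\dots<t_n<T$ and partons $i_0=j,i_1,\dots,i_n=i$. Let $i(t)$ be the parton present at time $t$. By Eq. (2), the term contributes to $K_{ij}$ the function

$$
e^{\int b_{i(t)}dt}\ \frac{y^{a-1}}{\Gamma(a)}*p_{i_ni_{n-1}}(t_n)*\dots*p_{i_1i_0}(t_1),
\qquad a=r+\int_0^TA_{i(t)}dt\in[a_q,a_g].
\tag{7}
$$

Each convolution has the form $y\int_0^1g_1(sy)\,g_2(y-sy)\,ds$. It is analytic on $D$ because $D$ is star-shaped. By (P) and the beta integral, expression (7) is bounded by

$$
C^{n+1}\,\frac{|y|^{a-1+n(1-\eta)}\,e^{c|y|}}{\Gamma(a+n(1-\eta))}.
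$$

The function $1/\Gamma$ is bounded on the positive axis. There are at most $2^n$ parton sequences, and the time integration gives $T^n/n!$. The series therefore converges locally uniformly and is at most

$$
C|y|^{a_q-1}(1+|y|)^{a_g-a_q}\exp\big(c|y|+C|y|^{1-\eta}\big).
$$

Since $c$ is arbitrary, this proves Eq. (6a) and justifies the termwise Laplace transform.

For Eq. (6b), take $\eta=\delta=\frac12-\frac14(a_g-a_q)$, so that $1-\eta=\delta+(a_g-a_q)/2$. The terms with $n=0$ give the displayed power. For $n\ge1$ we need $a+n(1-\eta)\ge(a_i+a_j)/2+\delta$. This follows from $a\ge a_q$, except when $i=j=g$ and $n=1$. In that case the parton is always a gluon, so $a=a_g$ and the inequality holds again. ∎

Let $L$ be a large parameter, to be chosen close to $\ell$. We call a kernel *minor* if it differs by $O(e^{-2L})$ in $L^1$ from a sum of $O(L\ln L)$ decaying exponentials with matrix coefficients. Minor kernels will affect only the correction terms in the Theorem. We repeatedly use $\|e^{-\lambda y}\|_1=1/{\rm Re}\,\lambda$.

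**Lemma 2.** *Let $\mathcal C$ be a curve in ${\rm Re}\,\lambda>0$ with $\int_{\mathcal C}|d\lambda|/{\rm Re}\,\lambda=O(\ln L)$, and let $|h|\le L^C$ on it. Then $\int_{\mathcal C}h(\lambda)e^{-\lambda y}d\lambda$ is minor.*

*Proof.* Cut $\mathcal C$ into $O(\ln L)$ pieces, each contained in a disc $|\lambda-\lambda_0|\le d/4$ with $d={\rm Re}\,\lambda_0$. On each piece, interpolate the $L^1$-valued analytic function $\lambda\mapsto e^{-\lambda y}$ at the $n$ zeros of $(\lambda-\lambda_0)^n-(d/2)^n$. Hermite's remainder formula on the circle of radius $3d/4$ bounds the error by $C(2/3)^n/d$. Integrating against $h$, we see that $n=O(L)$ suffices. ∎

The remaining part of the kernel comes from the discontinuity of $K$ at small negative $y$. Define

$$
J(s)=\frac{K(se^{-i\pi})-K(se^{i\pi})}{2\pi i},\qquad
\sigma(\lambda)=\int_0^1J(s)\,e^{-\lambda s}ds .
$$

The matrix $\sigma$ is entire, real for real $\lambda$, and bounded for ${\rm Re}\,\lambda\ge0$. Equations (6a) and (6b) give, respectively,

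$$
|\sigma(\lambda)|\le C({\rm Re}\,\lambda)^{-a_q}\qquad({\rm Re}\,\lambda>0),
\tag{8a}
$$

$$
\sigma_{ij}(\lambda)=\delta_{ij}\,c_i\lambda^{-a_i}+O\big(({\rm Re}\,\lambda)^{-(a_i+a_j)/2-\delta}\big)\qquad({\rm Re}\,\lambda\ge1),
\tag{8b}
$$

where $c_i=e^{\int b_idt}\sin(\pi a_i)/\pi$. Under the conditions of (b), both $c_i$ are nonzero.

**Lemma 3.** *Let $R=L^\nu$ with fixed $\nu\ge0$, and put*

$$
G_R(y)=e^{-\kappa y}\int_R^\infty\sigma(\lambda)\,e^{-\lambda y}d\lambda .
$$

*Then $G-G_R$ is minor.*

*Proof.* Cauchy's formula on the unit disc slit along $[-1,0]$ gives

$$
K(y)=\int_0^1\frac{J(s)}{y+s}\,ds+K_0(y),
$$

where $K_0$ is the integral over the unit circle and is analytic for $|y|<1$. By Eq. (6a), the tip of the slit does not contribute. For $y>0$ the first term equals $\int_0^\infty\sigma e^{-\lambda y}d\lambda$. After multiplication by $e^{-\kappa y}$, its part with $\lambda<R$ is minor by Lemma 2, applied to the segment $[\kappa,\kappa+R]$.

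The same identity continues $K_0$ to $|\arg y|<\pi/4$. Put $w=y+1/4$ and $g(w)=e^{-\kappa y}K_0(y)$. The sector $|\arg w|\le\pi/8$ lies in the union of $|y|\le3/4$ and $|\arg y|<\pi/4$. Hence $g$ is analytic there, and Eq. (6a) gives $|g(w)|\le Ce^{-\kappa|w|/2}$.

Apply Cauchy's formula to $e^{\kappa w/4}g(w)$ on this sector. On the boundary rays $\arg z=\pm\pi/8$, insert

$$
\frac{e^{\kappa(z-w)/4}}{z-w}=-\int_{\mathcal C_\pm}e^{\lambda(z-w)}d\lambda,
\qquad \mathcal C_\pm=\{\kappa/4+\rho e^{\pm3\pi i/8}:\rho\ge0\},
$$

which is valid for $w>0$. Since $|e^{\lambda z}|\le e^{\kappa|z|/4}$, the $z$ integrals are bounded uniformly in $\lambda$. We obtain

$$
e^{-\kappa y}K_0(y)=\sum_\pm\int_{\mathcal C_\pm}h_\pm(\lambda)\,e^{-\lambda y}d\lambda,
\qquad |h_\pm(\lambda)|\le Ce^{-{\rm Re}\,\lambda/4}.
$$

The rays can be cut at $|\lambda|=O(L)$ with error $O(e^{-2L})$, and Lemma 2 applies. ∎

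Next, we discretize the integral in $G_R$. For $a>0$ and $k\ge1$, define

$$
v_k=\pi\sqrt{2k/a},\qquad \lambda_k=e^{L/a-v_k},\qquad w_k=\frac{\pi^2\lambda_k}{a\,v_k}.
\tag{9}
$$

Let $\theta=\pi/2-1/L$ and $\Omega=\{|\lambda|\ge R,\ |\arg\lambda|\le\theta\}$. On $\Omega$ we have ${\rm Re}\,\lambda\ge|\lambda|/(2L)$.

**Lemma 4.** *Let $\tau$ be analytic on $\Omega$, with $|\tau(\lambda)|\le L^C|\lambda|^{-a}$. Then*

$$
\int_R^\infty\tau(\lambda)\,e^{-\lambda y}d\lambda=\sum_kw_k\,\tau(\lambda_k)\,e^{-\lambda_ky}+\text{(minor)}+O(L^{C+2}e^{-L})
$$

*in $L^1$, where the sum has at most $L^2/(2\pi^2a)$ terms.*

*Proof.* Put $\lambda=e^{L/a-v}$, $W(v)=\lambda\tau(\lambda)e^{-\lambda y}$, and $n(v)=av^2/(2\pi^2)$, so that $n(v_k)=k$. For $\lambda\in\Omega$,

$$
\|W(v)\|_1\le2L^{C+1}e^{-L+a\,{\rm Re}\,v}.
\tag{10}
$$

Let $v'$ be the smallest point above $1$, and $v''$ the largest point below $L/a-\ln R$, at which $n$ is a half-integer. The range $v<v'$ contributes $O(L^{C+1}e^{-L})$ by Eq. (10). The range $v>v''$ has bounded length and is minor by Lemma 2.

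Consider the rectangle $v'\le{\rm Re}\,v\le v''$, $|{\rm Im}\,v|\le\theta$. Let $\mathcal B_\pm$ be the upper and lower halves of its boundary, both running from $v'$ to $v''$. For real $v$ and $\phi$,

$$
n(v+i\phi)=n(v)-\frac{a\phi^2}{2\pi^2}+i\,\frac{av\phi}{\pi^2}.
$$

Thus $n$ is an integer inside the rectangle only at the points $v_k$. The residue theorem for $W\cot\pi n$ gives

$$
\int_{v'}^{v''}W\,dv-\sum_{v'<v_k<v''}\frac{W(v_k)}{n'(v_k)}
=\sum_\pm\int_{\mathcal B_\pm}\frac{W\,dv}{1-e^{\mp2\pi in(v)}} .
$$

The sum on the left is the stated one, and it has at most $n(L/a)$ terms.

On the vertical sides, ${\rm Re}\,n$ differs from a half-integer by at most $|{\rm Im}\,n|$. On the horizontal sides, $|{\rm Im}\,n|$ is bounded below. Consequently $|1-e^{\mp2\pi in}|^{-1}=O(e^{-2\pi|{\rm Im}\,n|})$ on the whole boundary.

On the horizontal sides this factor is $O(e^{-a\,{\rm Re}\,v})$, because $a\,{\rm Re}\,v\le L$ and $2\theta/\pi=1-2/(\pi L)$. By Eq. (10), these sides and the side at $v'$ contribute $O(L^{C+2}e^{-L})$. The side at $v''$ is a circular arc in $\lambda$, on which $\int|d\lambda|/{\rm Re}\,\lambda=\int_{-\theta}^\theta d\phi/\cos\phi=O(\ln L)$. It is minor by Lemma 2. ∎

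*Proof of (a) and (b).* For (a), use Lemmas 3 and 4 with $R=1$, $\tau=\sigma$ and $a=a_q$, as Eq. (8a) permits. Each node carries a real $2\times2$ matrix and needs at most two variables. In the nonsinglet case it needs one. The factor $e^{-\kappa y}$ shifts the exponents by $\kappa$ and does not increase any error. Taking the real part does not increase the error either, since $G$ is real. The choice $L=\ell+C'\ln\ell$ with large $C'$ makes the total error less than $\epsilon$.

For (b), choose $\nu$ with $\nu\delta>a_q+\delta$. For large $L$, Eq. (8b) then gives on $\Omega$

$$
|\sigma_{qq}|\ge\tfrac12|c_q|\,|\lambda|^{-a_q},\qquad |\sigma_{ij}|\le L^C|\lambda|^{-(a_i+a_j)/2}.
$$

Split $\sigma=\tau^{(q)}+\tau^{(g)}$ with $\tau^{(q)}_{ij}=\sigma_{iq}\sigma_{qj}/\sigma_{qq}$. The matrix $\tau^{(q)}$ has rank one and satisfies the hypothesis of Lemma 4 with $a=a_q$. The matrix $\tau^{(g)}$ has only a $gg$ entry and satisfies it with $a=a_g$. Apply the lemma to each part with its own nodes. Every node now needs one real variable, and the total is $m_*+O(\ell\ln\ell)$. ∎

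The lower bound uses the same nodes.

**Lemma 5.** *Let $\mathcal W_a$ be the real span of the functions $e^{-\lambda_ky}$, with $\lambda_k$ from Eq. (9) and $\lambda_k\ge2L^2$. Its dimension is $n=L^2/(2\pi^2a)-O(L\ln L)$, and every $\psi\in\mathcal W_a$ satisfies*

$$
\int_{2L^2}^\infty\lambda^{-a}\,\hat\psi(\lambda)^2\,d\lambda\ \ge\ c\,L^{-6}e^{-L}\,\|\psi\|_2^2 .
$$

*Proof.* The dimension follows from Eq. (9). For $0\le s\le1/n$, put $\mu_k=\lambda_ke^s$ and $\omega(N)=\prod_k(N-\mu_k)/(N+\lambda_k)$. Partial fractions of $\hat\psi/\omega$ give

$$
\hat\psi(N)=\sum_k\frac{\hat\psi(\mu_k)\,\omega(N)}{\omega'(\mu_k)\,(N-\mu_k)} .
$$

On the imaginary axis, $|\omega|\le e^{ns}\le e$. Moreover,

$$
|\omega'(\mu_k)|\ge\frac{\Pi_k}{2\mu_k},\qquad \Pi_k=\prod_{j\ne k}\tanh\frac{|v_j-v_k|}{2}.
$$

Plancherel's theorem therefore yields $\|\psi\|_2\le e\sum_k\sqrt{2\mu_k}\,|\hat\psi(\mu_k)|/\Pi_k$.

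The function $u(v)=-\ln\tanh(|v|/2)$ decreases in $|v|$, and its integral over the real line is $\pi^2/2$. Each interval between adjacent nodes has unit mass in the measure $av\,dv/\pi^2$. Compare each term of $-\ln\Pi_k$ with the adjacent interval on the side toward $v_k$. This gives

$$
-\ln\Pi_k\le\int_0^\infty u(v-v_k)\,\frac{av}{\pi^2}\,dv\le\frac{av_k}{2}+C .
$$

Hence $\Pi_k^{-2}\le Ce^L\mu_k^{-a}$, and the Cauchy–Schwarz inequality gives

$$
\|\psi\|_2^2\le Cne^L\sum_k\mu_k^{1-a}\,\hat\psi(\mu_k)^2 .
$$

Now average over $s$, using $d\mu_k=\mu_k\,ds$. Each of the $n$ resulting integrals is at most the integral in the statement. The total prefactor is $Cn^3e^L=O(L^6e^L)$. ∎

*Proof of (c).* Choose $Y$ so that $(y_*-Y,y_*+Y)$ lies in the given interval. Take inputs $\Phi(y_*-y)=\psi(y)$ with $\psi$ supported in $(0,Y)$. For $0<y<Y$, the exact solution is

$$
F(y_*+y)=(H\psi)(y)=\int_0^YG(y+y')\,\psi(y')\,dy' .
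$$

Let $R=L^2$, and let $H_R$ be the operator on $L^2(0,\infty)$ with kernel $G_R(y+y')$. Put $S={\rm diag}({\rm sign}\,c_q,{\rm sign}\,c_g)$. By Eq. (8b), the matrix $\lambda^{(a_i+a_j)/2}[S\sigma(\lambda-\kappa)]_{ij}$ tends to ${\rm diag}(|c_q|,|c_g|)$ as $\lambda\to\infty$. For large $L$ and $\psi\in\mathcal W=\mathcal W_{a_q}\oplus\mathcal W_{a_g}$, Lemma 5 then gives

$$
\langle S\psi,H_R\psi\rangle
=\int_{R+\kappa}^\infty\hat\psi^TS\sigma(\lambda-\kappa)\,\hat\psi\,d\lambda
\ \ge\ c\sum_i\int_{2L^2}^\infty\lambda^{-a_i}\hat\psi_i^2\,d\lambda
\ \ge\ c'L^{-6}e^{-L}\|\psi\|_2^2 .
$$

Let $\mathcal P$ be the restriction to $(0,Y)$. Schur's test gives

$$
\|H_R-\mathcal PH_R\mathcal P\|\le\int_Y^\infty|G_R|\,dy=O(e^{-L^2Y}).
$$

Thus $\mathcal P$ is injective on $\mathcal W$, and $\|\mathcal PH_R\psi\|_2\ge\frac12c'L^{-6}e^{-L}\|\psi\|_2$ for $\psi\in\mathcal{PW}$.

By Lemma 3, $H-\mathcal PH_R\mathcal P$ is the sum of an operator of rank $O(L\ln L)$ and an operator of norm $O(e^{-2L})$. Intersect $\mathcal{PW}$ with the null space of the first, and fix $L$ by $\frac14c'L^{-6}e^{-L}=\epsilon$, so that $L=\ell-O(\ln\ell)$. We obtain a space of dimension at least $m_*-O(\ell\ln\ell)$ on which $\|H\psi\|_2>\epsilon\|\psi\|_2$ for $\psi\neq0$.

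If $m$ were less than this dimension, the Borsuk–Ulam theorem would give a unit vector $\psi$ such that $\psi$ and $-\psi$ produce the same $m$ numbers. Both inputs vanish beyond $y_*$, so their outputs there coincide. The exact solutions are $\pm H\psi$, so one of the two errors exceeds $\epsilon$. This is a contradiction. ∎

We now turn to the dependence on the number of $x$ steps. Take any grid $0=y_0<\dots<y_{N_x}$, and replace $\Phi$ by a piecewise polynomial $\Phi_h$ of fixed degree. Equation (3a) is integrated exactly over a cell of width $h_j$:

$$
M_k(y_{j+1})=e^{-\lambda_kh_j}M_k(y_j)+\int_0^{h_j}e^{-\lambda_k(h_j-s)}\,V_k\Phi_h(y_j+s)\,ds .
\tag{11}
$$

The integral is elementary, and there is no restriction on the step size. One evolution costs $O(N_xm)$ operations with $O(m)$ working storage. By Eq. (4), the maximum error on the grid range is at most

$$
\epsilon\|\Phi\|_\infty+(\|G\|_1+\epsilon)\,\|\Phi-\Phi_h\|_\infty .
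\tag{12}
$$

For example, let $r=0$, and suppose that $\Phi$ has $\rho$ bounded derivatives on a fixed range of $x$. Then $N_x=O(\epsilon^{-1/\rho})$ suffices. The cost is $O(\epsilon^{-1/\rho}\ell^2)$, compared with $O(\epsilon^{-2/\rho})$ for multiplication by a stored matrix.

This cost is within a factor $O(\ell^2)$ of the best possible. A method which reads $N_x$ values of the input cannot detect nonnegative bumps of height $\sim N_x^{-\rho}$ between its sampling points. If the bumps fill a fixed fraction of an interval on which an entry of the kernel has one sign, they change $F$ by an amount of that order.

The constants in Eqs. (3) are independent of the input and of the grid. They can also be prepared directly from the moments $E(N)$ by model reduction, as in Ref. [15].

1. By Eq. (6a) and rotation of the Laplace integral, $\hat G(-\lambda)$ is analytic and $O(|\lambda|^{-a_q})$ in sectors around the rays $\mathcal C_\pm$. Apply Gauss quadrature to the inverse Mellin integral on these rays, with $O(\ell)$ geometrically growing panels and $O(\ell)$ points in each. This gives a system of size $n_1=O(\ell^2)$ with $L^1$ error $\epsilon'=\epsilon/\ell^5$.
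2. Apply balanced truncation, keeping the Hankel singular values above $2\epsilon'$. By (b), there are at most $m_*+O(\ell\ln\ell)$ of them.

The reduced system is stable, and its $H^\infty$ error is at most twice the sum of the discarded singular values. The $L^1$ norm of a stable scalar kernel is at most twice the sum of its Hankel singular values [16]. Applied to each entry of the difference, these two facts bound the final $L^1$ error by $O(n_1^2\epsilon')<\epsilon$. Diagonalization, after an arbitrarily small perturbation if necessary, gives the form (3). The preparation thus needs $O(\ell^2)$ values of $E(N)$ and linear algebra in dimension $O(\ell^2)$.

As an illustration, consider the case of Ref. [1]: $N_f=4$, $\Lambda=231$ MeV, and evolution from 4 to 200 GeV$^2$. The NLO coupling gives $T\approx0.136$, and $\chi\approx0.93$, so that

$$
a_q\approx r+0.37,\qquad a_g\approx r+0.84 .
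$$

We find $m_*\approx0.20\,\ell^2$ for $r=0$. The Gehrmann–Stirling set A [17] vanishes at least as fast as $(1-x)^{3.96}$, so it allows $\kappa=1$ and $r=3$, for which $m_*\approx0.028\,\ell^2$. With these parameters, the condition $a_g-a_q<2$ holds at least up to $Q=10^{12}$ GeV.

Finally, we discuss the measured quantity

$$
g_1=\frac12\sum_ie_i^2\big[\Delta C_q\otimes(\Delta q_i+\Delta\bar q_i)+\Delta C_g\otimes\Delta g\big].
\tag{13}
$$

It depends on three initial distributions: one nonsinglet combination, $\Delta q_s$, and $\Delta g$. Its kernel is therefore a row with three entries.

**Corollary.** *The bounds (4) hold for $F=x^\kappa g_1(x,Q^2)$ with a system (3) of size $m\le(1+o(1))\,\ell^2/(2\pi^2a_q)$. No condition on $a_q$ or $a_g$ is needed.*

*Proof.* The moments of each coefficient function are a polynomial in $\ln N$ plus the transform of a function with the properties of $p$ in (P). The latter part adds one convolution in Eq. (7). For the polynomial part, use $(\ln N)^kN^{-a}=(-\partial_a)^kN^{-a}$. In Eq. (7) this only inserts powers of $\ln y$ into the first factor.

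Hence Eq. (6a) holds for the $g_1$ kernel with any fixed $a'\in(0,a_q)$ in place of $a_q$. Lemma 3 and Eq. (8a) use only this bound, so Lemma 4 applies with $a=a'$. A row has rank one, and each node needs one variable. Let $a'\to a_q$. ∎

In summary, the polarized evolution can be carried out for arbitrary inputs with the error bound (12) and a cost linear in $N_x$. The least number of variables in any such sweep is $m_*$ to leading order, and it is fixed by the cusp anomalous dimensions.

These results are analytic and asymptotic. We have not implemented the method, and the $O(\ell\ln\ell)$ term need not be small at ordinary accuracies. The gain over a stored matrix appears when $N_x\gg m$. We claim no advantage in running time for inputs which a few dozen Chebyshev points already resolve, or over fast Fourier convolution on a uniform grid.
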